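# A short proof of Le's logarithmic extension criterion for mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam Q. Le proved that a closed mean curvature flow extends past time $T$ if $|A|^{n+2}/\log(1+|A|)$ is integrable in space-time. We give a one-page proof, which reduces the theorem to a heat kernel computation and the divergence of the harmonic series. The same method identifies all monotone weights that give an extension criterion. It also gives a lower bound of optimal order on every time slice.

## 1. Introduction

Let $M$ be a closed manifold of dimension $n\ge1$, and let $0<T<\infty$. Let $F:M\times[0,T)\to\mathbb R^{n+1}$ be a smooth family of immersions moving by mean curvature:
$$\partial_tF=\Delta F=\mathbf H=-H\nu .$$
We write $A$ for the second fundamental form, and $M_t$ for $M$ with the induced metric and measure $\mu=\mu_t$ at time $t$.

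**Theorem 1 (Le [7]).** *If*
$$\int_0^T\!\!\int_{M_t}\frac{|A|^{n+2}}{\log(1+|A|)}\,d\mu\,dt<\infty,$$
*then the flow extends smoothly past time $T$.*

The integrand is understood to be $0$ where $A=0$.

### Previous work

Huisken [4] showed that the flow extends if $|A|$ is bounded. Le–Sesum [8, 9] and Xu–Ye–Zhao [15] showed by blow-up arguments that finiteness of the scale-invariant integral $\iint|A|^{n+2}$ suffices. Theorem 1 improves this by a logarithm.

Le's proof starts from the Michael–Simon inequality. It derives a parabolic Sobolev inequality and a reverse Hölder inequality, and then runs a Moser iteration. After rescaling, this gives $\max|A|\le C(1+\iint|A|^{n+3})$, and a nonlinear Gronwall argument finishes the proof. Wu [14] extended this method to certain Riemannian ambient spaces.

He [3] proved the Ricci flow analogue by a shorter route. He obtains the corresponding intermediate bound from a doubling-time estimate, a blow-up, and the compactness theorem for flows, and then applies Le's Gronwall argument.

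### What is new

The proof in Section 2 needs neither the intermediate bound nor the Gronwall argument. It uses no Sobolev inequality, iteration, compactness theorem or doubling-time estimate, and it is the same in every dimension $n\ge1$.

Let $t_K$ be the first time at which $\max|A|=K$, and consider the time interval
$$I_K=[\,t_K-2K^{-2},\ t_K-K^{-2}\,].$$
Comparison with the heat kernel shows that $I_K$ contributes at least $c/\log(1+K)$ to Le's integral. Because $I_K$ stops short of $t_K$, the intervals $I_{2^j}$ are disjoint, however close together the times $t_{2^j}$ may be. Their contributions add up like the harmonic series.

The heat kernel comparison is classical. It comes from Huisken's monotonicity formula [5], in the weighted form of Ecker–Huisken [2], and we prove it in full. Applying a mean value inequality at a point of maximal curvature is also familiar from $\varepsilon$-regularity theory [1, 6]. Our contribution is the observation that this comparison, applied on the intervals $I_K$, is all that Theorem 1 requires.

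Section 3 gives two refinements that I have not found in the literature. They are not needed for Theorem 1.

### What is assumed

We quote only the following basic facts, all of which are also used in Le's proof. They are due to Huisken [4]; see also [11, Chapter 2]. First,
$$\partial_t\,d\mu=-|\mathbf H|^2d\mu,\qquad (\partial_t-\Delta)|A|^2=-2|\nabla A|^2+2|A|^4\le 2|A|^4. \tag{1}$$
Second, if $|A|$ is bounded on $M\times[0,T)$, then the flow extends smoothly past $T$.

Throughout, $c$ denotes a positive constant that depends only on $n$ and may change from line to line. We write $z_+=\max(z,0)$.

## 2. The proof

**Lemma.** *Let $0\le s<t_0<T$. Let $w$ be continuous on $M\times[s,t_0]$, and smooth with $(\partial_t-\Delta)w\le0$ on $M\times(s,t_0]$. If $\phi:\mathbb R\to[0,\infty)$ is convex and nondecreasing, then*
$$\int_{M_s}\phi(w)\,d\mu\ \ge\ \big(4\pi(t_0-s)\big)^{n/2}\,\max_{M_{t_0}}\phi(w).$$

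*Proof.* By mollifying $\phi$, we may assume it is smooth. Then $u=\phi(w)\ge0$ satisfies
$$(\partial_t-\Delta)u=\phi'(w)(\partial_t-\Delta)w-\phi''(w)|\nabla w|^2\le0 .$$
Fix $p\in M$, and put
$$x=F-F(p,t_0),\qquad \tau=t_0-t,\qquad \rho=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}.$$
Write $x=x^\top+x^\perp$ for the tangential and normal parts. We have $\partial_tx=\mathbf H$, $\nabla|x|^2=2x^\top$ and $\Delta|x|^2=2n+2\langle x,\mathbf H\rangle$. Hence
$$\frac{\partial_t\rho}{\rho}=\frac n{2\tau}-\frac{\langle x,\mathbf H\rangle}{2\tau}-\frac{|x|^2}{4\tau^2},\qquad
\frac{\Delta\rho}{\rho}=-\frac n{2\tau}-\frac{\langle x,\mathbf H\rangle}{2\tau}+\frac{|x^\top|^2}{4\tau^2}.$$
Using $\partial_tu\le\Delta u$ and (1), and integrating by parts, we get
$$\frac d{dt}\int_{M_t}u\rho\,d\mu
\le\int_{M_t}u\,\big(\partial_t\rho+\Delta\rho-|\mathbf H|^2\rho\big)\,d\mu
=-\int_{M_t}u\rho\,\Big|\mathbf H+\frac{x^\perp}{2\tau}\Big|^2d\mu\le0 .$$

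Take coordinates $y$ centred at $p$ with $g_{ij}(p,t_0)=\delta_{ij}$, and substitute $y=\sqrt\tau\,\xi$. For fixed $\xi$ we have $|x|^2/\tau\to|\xi|^2$ as $\tau\to0$. The monotonicity just proved and Fatou's lemma in this chart give
$$\int_{M_s}u\rho\,d\mu\ \ge\ \lim_{t\uparrow t_0}\int_{M_t}u\rho\,d\mu\ \ge\ u(p,t_0)\int_{\mathbb R^n}\frac{e^{-|\xi|^2/4}}{(4\pi)^{n/2}}\,d\xi=u(p,t_0).$$
Since $\rho\le(4\pi(t_0-s))^{-n/2}$ at time $s$ and $p$ was arbitrary, the lemma follows. ∎

**Proof of Theorem 1.** Suppose the flow does not extend. Then the continuous function $t\mapsto\max_{M_t}|A|$ is unbounded. For $K>\max_{M_0}|A|$, let $t_K$ be the first time at which it equals $K$. The times $t_K$ are positive and increase with $K$. So for all large $K$,
$$I_K=[\,t_K-2K^{-2},\ t_K-K^{-2}\,]\subset[0,T).$$

Up to time $t_K$ we have $|A|\le K$. By (1), the function
$$w=e^{2K^2(t_K-t)}|A|^2$$
therefore satisfies $(\partial_t-\Delta)w\le0$ on $M\times[0,t_K]$. Its maximum at time $t_K$ is $K^2$. At any time $s\in I_K$ we have $w\le e^4|A|^2$ and $t_K-s\ge K^{-2}$. The Lemma with $\phi(z)=z_+^{(n+2)/2}$ gives
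$$e^{2(n+2)}\int_{M_s}|A|^{n+2}\,d\mu\ \ge\ (4\pi K^{-2})^{n/2}K^{n+2}=(4\pi)^{n/2}K^2 .$$
The interval $I_K$ has length $K^{-2}$, and $|A|\le K$ on it. Hence
$$\int_{I_K}\!\int_{M_s}\frac{|A|^{n+2}}{\log(1+|A|)}\,d\mu\,ds\ \ge\ \frac{c}{\log(1+K)}. \tag{2}$$

Finally, $I_{2K}$ begins after $I_K$ ends, because $t_{2K}-\tfrac12K^{-2}>t_K-K^{-2}$. We may therefore sum (2) over $K=2^j$ for $j\ge j_0$, with $j_0$ large:
$$\int_0^T\!\!\int_{M_s}\frac{|A|^{n+2}}{\log(1+|A|)}\,d\mu\,ds\ \ge\ \sum_{j\ge j_0}\frac{c}{\log(1+2^j)}\ \ge\ \sum_{j\ge j_0}\frac c{j+1}=\infty .$$
This contradicts the hypothesis. ∎

**Remark (Le's other weights).** Le notes that his proof covers a class of subcritical quantities. His Gronwall argument applies to $|A|^{n+3}/\Psi(|A|)$, where $\Psi:(0,\infty)\to(0,\infty)$ is nondecreasing and $\int_1^\infty dr/\Psi(r)=\infty$. So does the proof above. With $\phi(z)=z_+^{(n+3)/2}$, estimate (2) becomes
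$$\int_{I_K}\!\int_{M_s}\frac{|A|^{n+3}}{\Psi(|A|)}\,d\mu\,ds\ \ge\ \frac{cK}{\Psi(K)}\ \ge\ c\int_K^{2K}\frac{dr}{\Psi(r)},$$
and the sum over $K=2^j$ again diverges. The choice $\Psi(r)=r\log(2+r)$ gives the quantity in the abstract of [7].

## 3. Two refinements

Both refinements come from applying the Lemma with a truncated $\phi$.

**Theorem 2 (all monotone weights).** *For a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$, the following are equivalent.*

*(i) Every flow as in Section 1 with $\int_0^T\!\int_{M_t}\Phi(|A|)\,d\mu\,dt<\infty$ extends past $T$.*

*(ii) $\int_1^\infty\Phi(r)\,r^{-n-3}\,dr=\infty$.*

*Proof.* Assume (ii), and consider a flow that does not extend. For large $\lambda$, put $K=\sqrt2\,e^2\lambda$ and take $t_K$, $I_K$ and $w$ as in Section 2. Let
$$\phi(z)=(2K^{-2}z-1)_+ .$$
At time $t_K$ the maximum of $\phi(w)$ is $1$. At a time $s\in I_K$ we have $w\le e^4|A|^2\le e^4K^2$. So $\phi(w)\le2e^4$ at that time, and $\phi(w)=0$ wherever $|A|\le\lambda$. The Lemma gives $\mu_s\{|A|>\lambda\}\ge cK^{-n}$. Integrating over $I_K$,
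$$\int_{I_K}\!\int_{M_s}\Phi(|A|)\,d\mu\,ds\ \ge\ c\,\lambda^{-n-2}\Phi(\lambda)\ \ge\ c\int_{\lambda/2}^{\lambda}\Phi(r)\,r^{-n-3}\,dr .$$
The intervals corresponding to $\lambda=2^j$ are disjoint. Summing over large $j$ gives $\iint\Phi(|A|)=\infty$, which proves (i).

Conversely, consider the round sphere that shrinks to a point at time $T$. It has $|A|=r:=(2(T-t))^{-1/2}$ and area $n^{n/2}|S^n|\,r^{-n}$. Since $dt=r^{-3}dr$,
$$\int_0^T\!\!\int_{M_t}\Phi(|A|)\,d\mu\,dt=n^{n/2}|S^n|\int_{(2T)^{-1/2}}^\infty\Phi(r)\,r^{-n-3}\,dr .$$
If (ii) fails, this is finite, so (i) fails. ∎

In particular, the logarithm in Theorem 1 cannot be raised to any power greater than one.

The next estimate is an analogue of Leray's lower bounds for the Navier–Stokes equations [10]. The singular time weight in its proof is borrowed from the $L^p$ theory of semilinear heat equations [13].

**Theorem 3 (every time slice).** *If the flow does not extend past $T$, then for every $s\in[0,T)$,*
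$$\int_{M_s}\frac{|A|^{n+2}}{\log(1+|A|)}\,d\mu\ \ge\ \frac{c}{(T-s)\,\log\big(1+(T-s)^{-1/2}\big)} .$$

*Proof.* Put $L=(T-s)^{-1/2}$, and for $s<t\le T$ let
$$b(t)=L^2\Big(\frac{T-s}{t-s}\Big)^{n/(n+1)} .$$
Then $b\ge L^2$ and $\int_s^Tb\,dt=n+1$. The function $b$ tends to infinity as $t\downarrow s$. It is bounded near $T$, whereas $|A|$ is not. So there is a first time $t_0\in(s,T)$ with $\max_{M_{t_0}}|A|^2=b(t_0)$, and $|A|^2\le b$ on $M\times(s,t_0]$.

By (1), the function
$$w=\exp\Big(2\int_t^{t_0}b(\sigma)\,d\sigma\Big)\,|A|^2$$
satisfies the hypotheses of the Lemma. Take $\phi(z)=(2z-L^2)_+^{(n+1)/2}$. Since $b(t_0)\ge L^2$,
$$\max_{M_{t_0}}\phi(w)\ \ge\ b(t_0)^{(n+1)/2}=L\,(t_0-s)^{-n/2}.$$
At time $s$ we have $2w\le B^2|A|^2$, where $B=\sqrt2\,e^{n+1}$. When we apply the Lemma, the powers of $t_0-s$ cancel:
$$(4\pi)^{n/2}L\ \le\ \int_{M_s}\phi(w)\,d\mu\ \le\ B^{n+1}\int_{M_s\cap\{|A|>L/B\}}|A|^{n+1}\,d\mu .$$
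The function $r/\log(1+r)$ is increasing and $B>1$. So on the set $\{|A|>L/B\}$,
$$\frac{|A|}{\log(1+|A|)}\ \ge\ \frac{L}{B\log(1+L)} .$$
The last two inequalities give the theorem, with $c=(4\pi)^{n/2}B^{-n-2}$. ∎

Integrating in $s$ gives a second proof of Theorem 1, now with a rate. If the flow does not extend, then for $t$ close to $T$,
$$\int_0^t\!\!\int_{M_s}\frac{|A|^{n+2}}{\log(1+|A|)}\,d\mu\,ds\ \ge\ c\,\log\log\frac1{T-t}.$$
The formulas for the shrinking sphere in the proof of Theorem 2 show that this rate and Theorem 3 are both optimal up to the constant.
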